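\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\LL}{\mathfrak L}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{An $h$-Principle for Generalized Contact Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
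Generalized contact bundles play in odd dimensions the role that generalized complex manifolds play in even dimensions. We study their existence on closed manifolds. We prove an $h$-principle for stable generalized contact structures, those whose type changes transversally along a submanifold of codimension two. On a trivial line bundle it holds in every dimension, with a single topological obstruction. On an arbitrary line bundle, every almost generalized contact structure in dimension three, and every one of even type in dimension five, is homotopic to an integrable one. In particular, all closed $3$-manifolds carry generalized contact bundles, and so do some closed $5$-manifolds with no contact structure.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Generalized complex geometry \cite{H2003, G2011} interpolates between symplectic and complex geometry. Its odd dimensional counterpart is the geometry of \emph{generalized contact bundles}, defined by Vitagliano and Wade \cite{VW2016} after earlier work of Iglesias-Ponte and Wade \cite{IW2005}. A generalized contact structure lives on a real line bundle $L \to M$, which need not be trivial, and it has a \emph{type} at each point. Structures of type zero are $B$-field transformations of contact structures. Structures of maximal type are modelled on complex structures on the gauge algebroid of $L$. Schnitzer and Vitagliano \cite{SV2017} proved local splitting theorems for generalized contact bundles, and local normal forms at regular points. Schnitzer \cite{S2018} then constructed examples of constant type on $5$-dimensional nilmanifolds and on contact fiber bundles.

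This leaves the basic global question: \emph{which line bundles carry a generalized contact structure, and in which homotopy classes?} The obvious necessary condition is the existence of an \emph{almost} generalized contact structure. For type zero, the answer is the $h$-principle of Borman, Eliashberg and Murphy \cite{BEM2015}. We know of no general existence theorem for other types, or for structures that change type. Here are our results. All manifolds in the statements are closed and connected.

\begin{theorem*}[\textbf{A}]
Every almost generalized contact structure on a line bundle over a $3$-manifold is homotopic to a generalized contact structure.
\end{theorem*}

\begin{theorem*}[\textbf{B}]
Every almost generalized contact structure of even type on a line bundle over a $5$-manifold is homotopic to a generalized contact structure.
\end{theorem*}

It follows that $L \to M^3$ carries a generalized contact structure if and only if $M$ is orientable or $L \cong \det TM$. Likewise, a non-orientable $5$-manifold carries a generalized contact bundle if and only if its orientation cover is spin$^c$. Non-orientable $3$-manifolds and $\RP^4 \times S^1$ are thus generalized contact, although they support neither of the two extreme geometries. They are odd dimensional analogues of the generalized complex $4$-manifold of Cavalcanti and Gualtieri \cite{CG2007}, which is neither complex nor symplectic.

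Theorem (B), and the even case of Theorem (A), come from a result that holds in all dimensions. Following \cite{CG2018}, we call an almost generalized contact structure \emph{stable} if it has type zero off a submanifold $Y$ of codimension two, along which the type jumps to two in a transverse way. Its $+\ii$-eigenbundle $\LL$ then determines a complex vector bundle $U = \LL|_Y \cap (J^1 L \otimes \C)$ of rank two over $Y$.

\begin{theorem*}[\textbf{C}]
Let $\LL$ be a stable almost generalized contact structure on $L \to M$ with type change locus $Y$. Assume that $L|_Y$ is trivial or that $\dim M \leq 5$. Then $\LL$ is homotopic to an integrable structure, through stable almost structures with type change locus $Y$, if and only if $U$ has a nowhere vanishing section.
\end{theorem*}

\begin{theorem*}[\textbf{D}]
Every closed cooriented submanifold of codimension two in an almost contact manifold is the type change locus of a stable generalized contact structure.
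\end{theorem*}

Even dimensions behave differently. The type change locus of a stable generalized complex $4$-manifold consists of tori \cite{CG2007}, and Cavalcanti and Wensink \cite{CW2026} have found almost complex $4$-manifolds with no generalized complex structure that is stable or of constant type.

The proofs rest on open books. An open book on $Y$ produces a stable structure near $Y$. Off $Y$ this structure is a variant of the contact structure of Bourgeois \cite{Bo2002}, and \cite{BEM2015} extends it to $M$. The $h$-principle of \cite{BEM2015} was used in a similar way for $b$-contact structures by Cardona and Oms \cite{CO2022}; see also \cite{dPW2022} for contact structures with elliptic singularities. Two difficulties remain. First, open books do \emph{not} satisfy an $h$-principle, because the Euler characteristic of the page is a formal invariant and it cannot be prescribed freely. We show that this defect disappears in the ambient manifold, where an open book on the sphere is cancelled by its mirror image. Second, if $L|_Y$ is non-trivial we need open books whose monodromy is \emph{anti-symplectic}, and Giroux's theorem \cite{Gi2002} does not provide them. We construct them on all non-orientable $3$-manifolds, from the branched coverings of Berstein and Edmonds \cite{BE1979}, and we control their homotopy classes by versions of the Lutz twist \cite{L1977}. For related computations with oriented open books see \cite{NR1990, GG2006, LMN2019}.

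Some cases remain open. We do not treat odd type in dimension five, which only occurs on orientable manifolds. From dimension seven on we only treat stable structures, and we do not know whether the assumption on $L|_Y$ in Theorem (C) is needed.

Section \ref{Sec:prel} fixes notation and states the results we use from contact topology. Section \ref{Sec:stable} describes stable structures near their type change locus. Section \ref{Sec:three} is about open books in dimension three. Theorems (C) and (D) are proved in Section \ref{Sec:h}, and Theorems (A) and (B), with their corollaries, in Section \ref{Sec:low}. We take for granted the linear algebra of generalized complex structures \cite{G2011} and elementary obstruction theory.

\section{Preliminaries}\label{Sec:prel}

\subsection{Almost generalized contact structures}

Throughout, $M$ is a closed connected manifold of dimension $2n+1 \geq 3$, $L \to M$ is a real line bundle, and $L_\C = L \otimes \C$. We use the notation of \cite{SV2017}. The gauge algebroid $DL$ has rank $2n+2$, it contains the identity derivation $\one$, and $J^1 L = (DL)^\ast \otimes L$. Sections of $\wedge^\bullet (DL)^\ast \otimes L$ are \emph{Atiyah forms}. They include $L$-valued differential forms, and their differential $d_D$ extends the jet prolongation $j^1$.

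Fix a metric on $L$. It determines a splitting $DL = TM \oplus \R \one$ and a double cover $\widehat M \to M$, consisting of the unit vectors of $L$. Let $\nu$ be the deck transformation. In a local unit trivialization of $L$, an Atiyah form $\eta$ corresponds to the differential form $e^\tau \eta$ on $M \times \R$, where $\one = \partial_\tau$, and $d_D$ corresponds to $d$. This is \emph{homogenization}.

An \emph{almost generalized contact structure}, or \emph{almost structure} for short, is a maximal isotropic subbundle $\LL \subset (DL \oplus J^1 L) \otimes \C$ with $\LL \cap \overline \LL = 0$. It is \emph{integrable}, or a \emph{generalized contact structure}, if it is involutive. This happens exactly when its homogenization is a generalized complex structure \cite{VW2016}. The \emph{type} of $\LL$ is the pointwise rank of $\LL \cap (J^1 L \otimes \C)$, and its parity is constant. An almost structure of type zero is the graph of a complex Atiyah $2$-form $B + \ii \omega$ with $\omega$ non-degenerate. It is integrable if and only if $B + \ii \omega$ is closed.

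\begin{proposition}\label{prop:classes}
Homotopy classes of almost structures on $L$ correspond bijectively to homotopy classes of complex structures $I$ on $T\widehat M \oplus \R$. The type is congruent to $n+1$ modulo $2$ if $\nu$ preserves the orientation defined by $I$, and to $n$ if $\nu$ reverses it.
\end{proposition}

\begin{proof}
Put $E = T\widehat M \oplus \R$. The pull-back of $DL \oplus J^1 L$ to $\widehat M$ is $E \oplus E^\ast$, with its real valued pairing. Choose a metric $g$ on $DL$. As in \cite{G2011}, polar decomposition retracts the space of orthogonal complex structures on $E \oplus E^\ast$ onto those preserving the graphs of $g$ and $-g$. These are the pairs $(I_+, I_-)$ of $g$-orthogonal complex structures on $E$. The retraction commutes with $\nu$, which changes the sign of the pairing and exchanges the two graphs. The invariant pairs are therefore those with $I_- = \nu^\ast I_+$, and we put $I = I_+$. The statement on parity can be checked on products of complex planes, where $I_- = I_+$, and symplectic planes, where $I_- = -I_+$.
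\end{proof}

\subsection{Contact structures and open books}

An $L$-valued $1$-form $\theta$ is contact if and only if $d_D \theta$ is non-degenerate. A non-degenerate Atiyah $2$-form $\omega$ is determined, up to a contractible choice, by the $1$-form $\iota_\one \omega$ and the symplectic form that $\omega$ induces on its kernel. This pair is an almost contact structure with coefficients in $L$. So \cite[Theorem 1.1]{BEM2015}, which allows such coefficients, reads as follows.

\begin{theorem}[Borman--Eliashberg--Murphy]\label{theor:BEM}
Let $A$ be a closed subset of a manifold of odd dimension, and let $\omega$ be a non-degenerate Atiyah $2$-form that equals $d_D \theta$ near $A$, for an $L$-valued $1$-form $\theta$. Then $\omega$ is homotopic relative to $A$, through non-degenerate forms, to $d_D \theta'$ for an $L$-valued contact form $\theta'$.
\end{theorem}

\begin{definition}\label{def:ob}
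Let $L \to Y$ be a line bundle over a closed manifold of dimension $2k+1$. A \emph{formal open book} is a pair $(b, \omega)$, where $b : DL \to L_\C$ is an epimorphism and $\omega$ is an Atiyah $2$-form that is non-degenerate on $\ker b$. An \emph{open book} is a pair $(w, \alpha)$, with $w \in \Gamma (L_\C)$ and $\alpha \in \Omega^1 (Y, L)$, such that $(j^1 w, d_D \alpha)$ is a formal open book.
\end{definition}

Since $j^1 w (\one) = w$, the map $j^1 w$ is onto exactly when $w$ vanishes transversally and $\arg w : Y \smallsetminus w^{-1}(0) \to \RP^1$ is a submersion. If $L$ is trivial and $w = u + \ii v$, homogenization shows that $(w, \alpha)$ is an open book if and only if
\begin{equation}\label{eq:vol}
(u\,dv - v\,du) \wedge (d\alpha)^k + k\, \alpha \wedge (d\alpha)^{k-1} \wedge du \wedge dv
\end{equation}
is a volume form. Let $k \geq 1$. We call $(w, \alpha)$ a \emph{contact open book} if $\alpha$ is a contact form, both summands of (\ref{eq:vol}) are non-negative multiples of $\alpha \wedge (d\alpha)^k$, the first is positive where $w \neq 0$, and the second is positive where $w = 0$. Then $\ker \alpha$ is supported, in Giroux's sense, by the open book decomposition with binding $w^{-1}(0)$ and fibration $w/|w|$. Conversely, given a supporting open book with fibration $e^{\ii \varphi}$ and an adapted form $\alpha$, we get a contact open book by putting $w = f e^{\ii \varphi}$. Here $f$ is a non-decreasing function of the distance from the binding, equal to it near the binding and constant outside a thin tube \cite{Bo2002}.

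\begin{theorem}[Giroux]\label{theor:Giroux}
Every cooriented contact structure on a closed manifold of dimension at least three comes from a contact open book. The connected sum of two contact manifolds with contact open books has a contact open book whose page is the boundary connected sum of the two pages.
\end{theorem}

For the first statement see \cite{Gi2002}, or \cite{HH2019} for another proof. For the second see \cite{vK2017}.

\section{Stable generalized contact structures}\label{Sec:stable}

\subsection{The type change locus}

An almost structure $\LL$ of even type is described by a line bundle of pure spinors
\[
K \subset \bigoplus_j \wedge^{2j} (DL)^\ast \otimes L^{j} \otimes \C ,
\]
where the graph of a $2$-form $\sigma$ corresponds to $e^\sigma$. The component of degree zero is a section $s$ of $K^\ast$. It vanishes where the type is positive.

\begin{definition}
An almost structure of even type is \emph{stable} if its type is at most two and $s$ is transverse to zero. The submanifold $Y = s^{-1}(0)$ is its \emph{type change locus}.
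\end{definition}

Let $\LL$ be stable. The derivative of $s$ identifies the normal bundle of $Y$ with the complex line bundle $N = K^\ast|_Y$. Denote by
\[
a_0 : DL|_Y \to N
\]
the normal projection. Its kernel is the gauge algebroid $DL_Y$ of $L_Y := L|_Y$. Along $Y$ the inclusion of $K$ is given by $e^{B + \ii \omega} \wedge \Omega$. Here $B$ and $\omega$ are real sections of $\wedge^2 (DL)^\ast \otimes L$, and $\Omega$ is a decomposable section of $\wedge^2 (DL)^\ast \otimes L \otimes N$ such that
\begin{equation}\label{eq:polar}
\Omega \wedge \overline \Omega \wedge \omega^{n-1} \neq 0 .
\end{equation}
The form $\Omega$ is canonical, and $B + \ii \omega$ is determined up to an affine space of choices. Let $V \subset (DL)^\ast|_Y \otimes \C$ be the rank two subbundle spanned by the factors of $\Omega$. Then
\[
U := \LL|_Y \cap (J^1 L \otimes \C) = V \otimes L .
\]

\begin{lemma}\label{lem:necessary}
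If a stable structure is integrable, then $U$ has a nowhere vanishing section.
\end{lemma}

\begin{proof}
After homogenization, a local generator $\rho = \rho_0 + \rho_2 + \cdots$ of $K$ satisfies $d\rho = \iota_\Delta \rho + \psi \wedge \rho$ for some $\Delta$ and $\psi$ \cite{G2011}. In degree one, and along $Y$, this gives $d\rho_0 = \iota_\Delta \rho_2$. So $a_0$ is a nowhere vanishing section of $V \otimes N$. Hence $\Omega = a_0 \wedge b$ for a section $b$ of $V \otimes L$, and $b$ has no zeros.
\end{proof}

\begin{lemma}\label{lem:generic}
If $n \leq 2$, every almost structure of even type is homotopic to a stable one.
\end{lemma}

\begin{proof}
Only the types $0$ and $2$ occur. The family of pure spinors $e^{B + \ii \omega} \wedge (c + \Omega)$, $c \in \C$, shows that the degree zero component vanishes transversally on the manifold of even linear structures. Now apply the transversality theorem.
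\end{proof}

\subsection{Polar data}

Fix $Y$ and $N$. A \emph{polar datum} is any pair $(\Omega, \omega)$ along $Y$ as above, with $\Omega$ decomposable and satisfying (\ref{eq:polar}). Identify a tubular neighborhood of $Y$ with a neighborhood of the zero section of $N$, and let $z$ be the tautological section of the pull-back of $N$. Let $\sigma$ be a complex Atiyah $2$-form and $\Omega$ a decomposable $N$-valued Atiyah $2$-form on this neighborhood, such that $(\Omega, \Im \sigma)|_Y$ is a polar datum. Then
\begin{equation}\label{eq:germ}
e^\sigma \wedge (z + \Omega)
\end{equation}
is a pure spinor. Non-degeneracy is an open condition, so near $Y$ this spinor defines a stable almost structure with type change locus $Y$ and polar datum $(\Omega, \Im \sigma)|_Y$.

\begin{lemma}\label{lem:deform}
Let $\LL$ be a stable almost structure on $M$, and let $\LL'$ be a structure of the form (\ref{eq:germ}) near its type change locus $Y$. If their polar data are homotopic, then $\LL$ is homotopic, through stable almost structures with type change locus $Y$, to one that agrees with $\LL'$ near $Y$.
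\end{lemma}

\begin{proof}
Consider two stable structures near $Y$ that agree along $Y$ and have the same derivative $ds$ there. Join them by fiberwise geodesics in the bundle of even linear structures. The first jet of this path along $Y$ is affine in the parameter, so $ds$ stays constant. On a small neighborhood of $Y$ the path therefore consists of stable structures with type change locus $Y$.

This joins $\LL$ to a structure of the form (\ref{eq:germ}) with the same $\Omega$, $B$ and $\omega$ along $Y$. The homotopy of polar data, with a linear homotopy of $B$, continues the path to a structure that agrees with $\LL'$ along $Y$. The first argument then completes it to a path $\LL_t$ from $\LL$ to $\LL'$, defined for $|z| \leq \varepsilon$. Let $\chi : M \to [0,1]$ be supported in $\{|z| < \varepsilon\}$ and equal to $1$ near $Y$. All the $\LL_t$ have type zero off $Y$, so $x \mapsto (\LL_{t \chi (x)})_x$, extended by $\LL$, is the required homotopy.
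\end{proof}

Consider a triple $(a, b, \omega)$, where $(a, b) : DL|_Y \to N \oplus L_\C$ is an epimorphism and $\omega$ is non-degenerate on its kernel. Then $(a \wedge b, \omega)$ is a polar datum. A formal open book $(b, \omega)$ on $Y$ gives such a triple, with $a = a_0$, after extending $b$ and $\omega$ from $DL_Y$ to $DL|_Y$. All extensions are allowed, so a formal open book has a polar datum, well defined up to homotopy.

\begin{lemma}\label{lem:formal}
If $U$ has a nowhere vanishing section, the polar datum of $\LL$ is homotopic to that of a formal open book on $Y$.
\end{lemma}

\begin{proof}
Let $b$ be the section, and write $\Omega = a \wedge b$ with $a$ a section of $V \otimes N$. By (\ref{eq:polar}), $(a, b, \omega)$ is a triple as above. Epimorphisms $DL|_Y \to N$ are sections of a bundle whose fiber is homotopy equivalent to the Stiefel manifold $V_2 (\R^{2n+2})$, which is $(2n-1)$-connected. As $\dim Y = 2n-1$, the epimorphisms $a$ and $a_0$ are homotopic. The projection $(a, b, \omega) \mapsto a$ is a fiber bundle, so the homotopy lifts. At its end we have a triple $(a_0, b', \omega')$, and $(b', \omega')$ restricts to a formal open book.
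\end{proof}

\subsection{The structure defined by an open book}

The next construction combines the logarithmic forms of \cite{CG2018} with the formula of Bourgeois \cite{Bo2002}.

\begin{proposition}\label{prop:model}
Let $(w, \alpha)$ be an open book on $Y$. Near $Y$ there is an integrable structure of the form (\ref{eq:germ}) whose polar datum is homotopic to that of $(j^1 w, d_D \alpha)$. Off $Y$, it is the graph of $d_D \theta$ for an $L_\C$-valued $1$-form $\theta$.
\end{proposition}

\begin{proof}
Pull $w$ and $\alpha$ back to the tubular neighborhood, and choose a connection $\nabla$ on $N$. Off $Y$ put $\Theta = \nabla z / z$. Then $d\Theta$ is the pull-back $\kappa$ of the curvature, which is smooth across $Y$. For a constant $R > 0$ put $\theta = \ii R \alpha - w \Theta$. We have
\[
d_D \theta = \Theta \wedge j^1 w + \ii R\, d_D \alpha - w \kappa,
\]
and therefore
\[
z\, e^{d_D \theta} = e^{\ii R\, d_D \alpha - w \kappa} \wedge (z + \nabla z \wedge j^1 w).
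\]
The right hand side is smooth across $Y$, where $\nabla z = a_0$. For $R$ large and all $t \in [0,1]$, the form $R\, d_D \alpha - t \Im (w \kappa)$ is non-degenerate on $\ker a_0 \cap \ker j^1 w$. So the spinor is of the form (\ref{eq:germ}), with a polar datum in the required homotopy class. The structure is involutive off $Y$, where it is the graph of a closed form, and hence everywhere by continuity.
\end{proof}

\section{Open books in dimension three}\label{Sec:three}

In this section $Y$ is a closed connected $3$-manifold, orientable or not, and we fix an isomorphism $L \cong \det TY$.

\subsection{Meromorphic open books}

For use in Section \ref{Sec:low}, we allow $w$ to have multiple zeros and poles.

\begin{definition}
A \emph{meromorphic open book} consists of a link $C \subset Y$ and a nowhere vanishing section $w$ of $L_\C$ over $Y \smallsetminus C$, such that
\begin{enumerate}
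\item $\arg w : Y \smallsetminus C \to \RP^1$ is a submersion;
\item near each point of $C$, in a unit trivialization of $L$, we have $w = z^p$, where $z$ is a complex valued submersion with zero set $C$ and the \emph{order} $p$ is a non-zero integer;
\item some component of $C$ has positive order.
\end{enumerate}
\end{definition}

The homogenization $e^\tau w$ defines a transversely holomorphic foliation. It extends across $C$, with transverse coordinate $e^{\tau/p} z$. Let $\mathcal K \subset DL \otimes \C$ be the kernel of the differential of a transverse coordinate. This is an involutive subbundle, and $F = \mathcal K \cap DL$ is a cooriented plane field. The isomorphism $L \cong \det TY$ induces one between $\wedge^2 F$ and $L$, so we can speak of Atiyah $2$-forms that are \emph{positive} on $F$. The next lemma adapts the argument of Thurston and Winkelnkemper \cite{TW1975}.

\begin{lemma}\label{lem:TW}
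There is $\alpha \in \Omega^1 (Y, L)$ such that $d_D \alpha$ is positive on $F$.
\end{lemma}

\begin{proof}
Near a component of $C$, the function $z$ is determined up to constants of modulus one. So $|z|$ is a radius on a tubular neighborhood, the normal bundle is oriented, and $L$ is trivial there. Let $\vartheta$ be a projection of this neighborhood onto the core circle. Along $C$ the plane $F$ is spanned by $\one$ and $TC$. For a suitable choice of sign, $\alpha_0 = \pm d\vartheta$ therefore has $d_D \alpha_0$ positive on $F$ near $C$.

By (1) and (2), $\arg w$ is a locally trivial fibration. On a fiber $P$ write $w = e^{\ii \varphi} \lambda$, with $\varphi$ constant and $\lambda$ a real section of $L$. The leaves over $P$ are the level sets of $e^\tau \lambda$. Hence $d_D \alpha$ is positive on $F$ over $P$ exactly when $d (\alpha / \lambda)$ is a positive area form on $P$, for the induced orientation. On the ends of $P$ we have $\alpha_0 / \lambda = \pm |z|^{-p} d\vartheta$. Truncate $P$ at $|z| = \varepsilon$. The integral of $\alpha_0 / \lambda$ over a boundary circle is a positive multiple of $\varepsilon^{-p}$ if $p > 0$, and it tends to $0$ with $\varepsilon$ if $p < 0$. The monodromy permutes the components of $P$ transitively, so by (3) each has an end with $p > 0$. For small $\varepsilon$ the total boundary integral of each component is then positive. Therefore $\alpha_0 / \lambda$ extends to a primitive of a positive area form on $P$.

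We get a solution on the fibers close to $P$ that equals $\alpha_0$ near $C$. The condition is convex and only involves derivatives along the fibers. So we can patch these solutions with a partition of unity on $\RP^1$.
\end{proof}

If all orders equal $1$, then $F = \ker j^1 w$ and $(w, \alpha)$ is an open book in the sense of Definition \ref{def:ob}. In general
\begin{equation}\label{eq:typeone}
\LL_w = \left\{ (\Delta, \ii\, \iota_\Delta d_D \alpha + \psi) : \Delta \in \mathcal K,\ \psi \in \operatorname{Ann} \mathcal K \right\}
\end{equation}
is a generalized contact structure of type one. It is involutive because $\mathcal K$ is involutive and $d_D \alpha$ is closed, and $\LL_w \cap \overline \LL_w = 0$ because $d_D \alpha$ is non-degenerate on $F$.

\subsection{Existence}

We use the following theorem of Berstein and Edmonds \cite{BE1979}: \emph{every closed connected non-orientable $3$-manifold is a branched covering of $\RP^2 \times S^1$, with a simple closed curve as branch set}.

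\begin{proposition}\label{prop:exist}
There is a meromorphic open book on $Y$ with all orders equal to $1$.
\end{proposition}

\begin{proof}
If $Y$ is orientable, this is Alexander's theorem \cite{A1923}. Otherwise let $q : Y \to \RP^2 \times S^1$ be a covering branched over a curve $\gamma$. We may take $q$ smooth, with local form $(x, z) \mapsto (x, z^m)$ over $\gamma$. It respects local orientations, so $L \cong q^\ast L_0$, where $L_0$ is the pull-back of $\det T \RP^2$. After an isotopy, $\gamma$ projects to an immersed curve $\gamma_0$ in $\RP^2$ with transverse double points. Let $t$ be the angle on $S^1$.

Near $\gamma_0$ choose a unit section $g$ of $\det T\RP^2 \otimes \C$ such that $\arg g + t$ has positive derivative along $\gamma$. To do this, put $g = e^{\ii c \ell}$ near each double point, where $\ell$ is a function increasing along both branches and $c$ is large. Then interpolate along the remaining arcs, adding as many full turns as needed. Extend $g$ to a section over $\RP^2$ that is transverse to zero. It has zeros, because $w_1 (\RP^2)^2 \neq 0$.

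The section $w_0 = g e^{\ii t}$ vanishes transversally and away from $\gamma$, and $\partial_t \arg w_0 = 1$. Put $w = q^\ast w_0$. Off $q^{-1}(\gamma)$ the map $q$ is a local diffeomorphism, and along $q^{-1}(\gamma)$ the derivative of $\arg w$ is non-zero. So $w$ is as required.
\end{proof}

\subsection{Twisting along a knot}\label{subsec:twist}

Let $w$ be a meromorphic open book. A knot in $Y \smallsetminus C$ is \emph{transverse} if $\arg w$ has positive derivative along it. Every loop in $Y$ is homotopic to a transverse knot. Indeed, push it off $C$ and add meridians of a component of positive order, until its degree $d$ over $\RP^1$ is positive. Then homotope its projection to a covering of $\RP^1$, lift this homotopy, and perturb the result to an embedding.

Let $\gamma$ be a transverse knot of degree $d$. Rescaling $w$ by a positive function changes $F$ only by a homotopy, so we may assume $|w| = 1$ near $\gamma$. The knot preserves orientation exactly when $L$ is trivial on it, that is, when $d$ is even. So it has a tubular neighborhood $T$ on which
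\begin{equation}\label{eq:tube}
w = e^{\ii t}, \qquad T = (\R \times D^2) / \!\sim, \qquad (t, z) \sim
\begin{cases}
(t + \pi d, z) & d \text{ even},\\
(t + \pi d, \overline z) & d \text{ odd}.
\end{cases}
\end{equation}
For $d$ even these coordinates can induce any given framing of $\gamma$. We will replace $w$ on $T$ by
\begin{equation}\label{eq:twist}
w' = e^{\ii t} g(z),
\end{equation}
where $g = 1$ near $\partial D^2$, and $g (\overline z) = g(z)$ if $d$ is odd. Since $\partial_t \arg w' = 1$, this is again a meromorphic open book, provided $g$ has finitely many zeros and poles and is a power of a local coordinate near each of them.

\begin{proposition}\label{prop:two-skeleton}
For every epimorphism $b : DL \to L_\C$ there is a meromorphic open book $w$, with all orders equal to $1$, such that $j^1 w$ is homotopic to $b$ over the $2$-skeleton of $Y$.
\end{proposition}

\begin{proof}
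Epimorphisms are sections of a bundle with fiber homotopy equivalent to $V_2 (\R^4) \cong S^3 \times S^2$. On a generator of $\pi_2 (V_2 (\R^4))$ the kernel has Euler number $\pm 2$. The orientation line of the kernel is $L \cong \det TY$. So the obstruction to a homotopy over the $2$-skeleton is a class in the cohomology with twisted integer coefficients,
\[
H^2 (Y; \Z^L) \cong H_1 (Y; \Z).
\]
Start from the open book of Proposition \ref{prop:exist}. It is enough to show that a twist along a transverse knot $\gamma$ changes this class by $\pm [\gamma]$, with a sign independent of $\gamma$.

Choose $g$ on the upper half disk so that it equals $1$ near the semicircle, depends only on $\Re z$ near the diameter, and has exactly one zero, which is non-degenerate. It then winds once around $0$ along the diameter. Extend it by $g (\overline z) = g(z)$, and define $w'$ by (\ref{eq:twist}). The difference class of $j^1 w$ and $j^1 w'$ comes from $H^2 (T, \partial T; \Z^L) \cong H_1 (T; \Z) = \Z$, and it is detected on a meridian disk. It is half the difference of the relative Euler numbers of $F' = \ker j^1 w'$ and $F = \ker j^1 w$ over that disk.

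Project to $TD^2$ along $\one$ and $\partial_t$. This identifies $F$ with $TD^2$. It maps $F'$ isomorphically to $TD^2$, with the same orientation, except at the two zeros of $g$. Near a zero $z_0$, the plane $F'$ contains a vector $\one + v$, with $v \in TD^2$ determined by $dg(v) = -g$. As $v = -(z - z_0)$ to first order, $v$ has index $+1$ at $z_0$. Hence the relative Euler number of $F$ exceeds that of $F'$ by $2$, as required.
\end{proof}

\section{The $h$-principle}\label{Sec:h}

\subsection{Realizing formal open books}

Let $Y \subset M$ and $N$ be as in Section \ref{Sec:stable}, and put $k = n-1$.

\begin{proposition}\label{prop:realize}
Assume that $L_Y$ is trivial or that $k \leq 1$. Then the polar datum of any formal open book on $Y$ is homotopic to the polar datum of an open book.
\end{proposition}

We may assume that $Y$ is connected. Let $\mathcal O$ be the space of formal open books $(b, \omega)$ on the vector space $\R^{2k+2}$. Let $\mathcal T$ be the space of triples $(a, b, \omega)$ on $\R^{2k+2} \oplus \C$, and $\mathcal P$ the space of polar data on it. These are the fibers of the bundles that we are considering. Putting $a = a_0$, and then $\Omega = a \wedge b$, gives maps $\mathcal O \to \mathcal T \to \mathcal P$. The connected components of the three spaces are homotopy equivalent to
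\[
SO(2k+2)/U(k), \qquad SO(2k+4)/U(k), \qquad SO(2k+4)/(SU(2) \times U(k)),
\]
and they are simply connected for $k \geq 1$.

\begin{proof}[Proof for $k = 0$]
Here $Y = \R/\Z$, $b$ is an isomorphism, and there is no condition on $\omega$. Choose the coordinate $t$ so that $b(\one), b(\partial_t)$ is a positive basis. Then $b$ is determined up to homotopy by the degree $d$ of $\arg b (\one) : Y \to \RP^1$, and $d$ is even exactly when $L_Y$ is trivial. If $d > 0$, then $b$ is homotopic to $j^1 w$ with $w = e^{\ii \pi d t}$. Rotating $b$ through an angle $4\pi$ along an interval of $Y$ increases $d$ by $4$. It does not change the homotopy class of $(a_0, b)$, because $\pi_1 (SO(4)) = \Z/2$. So we can always achieve $d > 0$.
\end{proof}

\begin{proof}[Proof for $k = 1$]
A formal open book $(b, \omega)$ gives an isomorphism $\det TY \cong \wedge^2 \ker b \cong L_Y$, for which $\omega$ is positive on $\ker b$. Positivity is a convex condition. So Proposition \ref{prop:two-skeleton} and Lemma \ref{lem:TW} give an open book that is homotopic to $(b, \omega)$ over the $2$-skeleton. The remaining obstruction to a homotopy of the polar data has coefficients in $\pi_3 (\mathcal P)$. This group vanishes, because $\pi_3 (SU(2)) \to \pi_3 (SO(6))$ is an isomorphism.
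\end{proof}

\begin{proof}[Proof for $k \geq 2$]
Now $L_Y$ is trivial. We orient $Y$ by $\Re b \wedge \Im b \wedge \omega^k$, and we only consider formal open books inducing this orientation. There are three steps.

First we classify formal open books $x = (b, \omega)$. For large $c$ the form $\varpi = \omega + c \Re b \wedge \Im b$ is non-degenerate. Its homotopy class is a class $\xi (x)$ of almost contact structures. Let $\chi (x)$ be the signed number of points at which a generic perturbation of $\Re b$ is a positive multiple of $\mathfrak j = j^1 1$. By Hopf's theorem, $\chi (x)$ determines the homotopy class of the nowhere vanishing section $\Re b$. Given $\varpi$ and $\Re b$, the admissible $\Im b$ form an open half-space. Hence \emph{$\xi (x)$ and $\chi (x)$ determine the homotopy class of $x$}.

If $x$ comes from a contact open book, then $\xi (x)$ is the class of its contact structure. Moreover $\Re b = du + u \mathfrak j$, so $\chi (x)$ counts the critical points of $u$ in $\{u > 0\}$. By the Poincar\'e--Hopf theorem we can fix the overall sign so that $\chi (x)$ is the Euler characteristic of $\{u \geq 0\}$, which is that of a page.

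Second, we consider modifications in a ball. The group $\Pi = \pi_{2k+1} (\mathcal O)$ acts on homotopy classes of formal open books by such modifications, and we write $x + y$ for the action. On the unit sphere $S \subset \R^{2k+2} = \C^{k+1}$ we identify $TS \oplus \R$ with $S \times \R^{2k+2}$, sending $\one$ to the outer normal. Classes of formal open books on $S$ are then the elements of $\Pi$. The zero element comes from $w = z_1$ and the standard contact form, and its page is a disk. We have
\[
\xi (x + y) = \xi (x) \mathbin{\#} \xi (y), \qquad \chi (x + y) = \chi (x) + \chi (y) - 1 .
\]
The connected sum in Theorem \ref{theor:Giroux} has the same invariants. So \emph{if $x$ and $y$ come from contact open books, then so does $x + y$}.

The Milnor fibration of $z_1^2 + \cdots + z_{k+1}^2$ supports the standard contact structure on $S$, with page $T^\ast S^k$. Let $(w, \alpha)$ be a corresponding contact open book, and $y_+ \in \Pi$ its class. Adding $y_+$ does not change $\xi$, and changes $\chi$ by $(-1)^k$.

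Let $r$ be a linear reflection of $\R^{2k+2}$, and let $y_-$ be the class of the mirror image
\[
(w', \alpha') = (\overline{r^\ast w}, r^\ast \alpha), \qquad w' = u' + \ii v'.
\]
Both $r$ and complex conjugation change the signs of the two summands of (\ref{eq:vol}). So these summands have the same signs for $(w', \alpha')$ as for $(w, \alpha)$. Put $\eta = u' dv' - v' du'$. Replacing $\alpha'$ by $\alpha'' = \alpha' + R \eta$ does not change the summands, and
\[
\alpha'' \wedge (d\alpha'')^k = \alpha' \wedge (d\alpha')^k + R \left( \eta \wedge (d\alpha')^k + 2k\, \alpha' \wedge (d\alpha')^{k-1} \wedge du' \wedge dv' \right)
\]
is positive for large $R$. Hence $y_-$ also comes from a contact open book.

Third, we show that \emph{$y_+ + y_-$ maps to zero in $\pi_{2k+1} (\mathcal T)$}. If $G : S \to \mathcal O$ represents $y_+$, then $\mu \circ G \circ r$ represents $y_-$, where $\mu (b, \omega) = (\overline{r^\ast b}, r^\ast \omega)$. Let $\tilde r \in SO(2k+4)$ act by $r$ on $\R^{2k+2}$ and by conjugation on $\C$. Then $\overline{\tilde r^\ast a_0} = a_0$, so $\mu$ extends to the map
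\[
\mathcal T \to \mathcal T, \qquad (a, b, \omega) \mapsto (\overline{\tilde r^\ast a}, \overline{\tilde r^\ast b}, \tilde r^\ast \omega).
\]
This map is the pull-back by an element of $SO(2k+4)$, followed by the action of an element of $SO(4)$ on the values of $(a, b)$. Both groups are connected, so it is homotopic to the identity. As $r : S \to S$ has degree $-1$, the claim follows.

Finally, let $x$ be any formal open book. By Theorems \ref{theor:BEM} and \ref{theor:Giroux} there is a contact open book $x_0$ with $\xi (x_0) = \xi (x)$. By the first two steps, $x = x_0 + m y_+$ for some integer $m$. If $m \geq 0$, then $x$ itself comes from an open book. If $m < 0$, then $x_0 + |m| y_-$ comes from an open book. It differs from $x$ by $|m| (y_+ + y_-)$, so by the third step the two polar data are homotopic.
\end{proof}

\subsection{Integrating stable structures}

\begin{proof}[Proof of Theorem (C)]
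The isomorphism class of $U$ does not change in a homotopy of stable structures with fixed type change locus. So the condition is necessary by Lemma \ref{lem:necessary}.

Conversely, assume that $U$ has a nowhere vanishing section. By Lemma \ref{lem:formal} and Proposition \ref{prop:realize}, the polar datum of $\LL$ is homotopic to that of an open book on $Y$. By Proposition \ref{prop:model} and Lemma \ref{lem:deform}, we may assume that $\LL$ agrees near $Y$ with the integrable structure defined by this open book.

On $M \smallsetminus Y$, the structure $\LL$ is the graph of a form $B + \ii \omega$, with $\omega$ non-degenerate, and $B + \ii \omega = d_D \theta$ on a punctured neighborhood of $Y$. Theorem \ref{theor:BEM} deforms $\omega$ to a closed non-degenerate form, without changing it near $Y$. Next deform $B$ linearly to $d_D (f \Re \theta)$, where $f$ is a cut-off function equal to $1$ near $Y$. Both homotopies are constant near $Y$ and have type zero off $Y$. The resulting structure is integrable.
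\end{proof}

\subsection{Prescribing the type change locus}

\begin{proof}[Proof of Theorem (D)]
Let $L$ be trivial. By assumption $DL = TM \oplus \R$ has a complex structure $I$. Let $\omega$ be the fundamental form of a Hermitian metric. The normal bundle $N$ of the given submanifold $Y$ is a complex line bundle. The space of complex epimorphisms $\C^{n+1} \to \C^2$ is $(2n-2)$-connected, and $\dim Y = 2n-1$. So there is a complex linear epimorphism $(a, b) : DL|_Y \to N \oplus \C$.

Extend $a \wedge b$ to a decomposable $N$-valued form $\Omega$ of type $(2,0)$, with compact support in a tubular neighborhood of $Y$. Consider the spinor $e^{\ii \omega} \wedge (z + \Omega)$ on this neighborhood, and $e^{\ii \omega}$ outside it. Off $Y$ we get the graph of $\ii \omega + \Omega / z$. Its imaginary part tames $I$, so it is non-degenerate. Along $Y$, condition (\ref{eq:polar}) holds. So we have a stable almost structure with type change locus $Y$, and $b$ is a nowhere vanishing section of $U$. Now apply Theorem (C).
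\end{proof}

\begin{remark}
For $n \geq 3$ the obstruction in Theorem (C) can be non-zero. Embed $Y = S^4 \times S^{2n-5}$ in a ball with trivial normal bundle. In the last proof, replace $N \oplus \C$ by the pull-back of the quaternionic Hopf bundle on $S^4$. This is a quotient of the trivial bundle $\C^{n+1}$ and has trivial determinant. The same formula gives a stable almost structure, now with $c_2 (U) \neq 0$.
\end{remark}

\section{Dimensions three and five}\label{Sec:low}

\subsection{Structures of even type}

\begin{theorem}\label{theor:even}
If $\dim M$ is $3$ or $5$, every almost structure of even type on $L \to M$ is homotopic to a stable generalized contact structure.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:generic} we may assume that the structure is stable. The bundle $U$ has real rank $4$ and $\dim Y \leq 3$, so $U$ has a nowhere vanishing section. Apply Theorem (C).
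\end{proof}

This proves Theorem (B). The next result completes the proof of Theorem (A).

\subsection{Structures of odd type in dimension three}

\begin{theorem}\label{theor:odd}
If $\dim M = 3$, every almost structure of odd type on $L \to M$ is homotopic to a generalized contact structure of the form (\ref{eq:typeone}).
\end{theorem}

\begin{proof}
The given structure has type one everywhere. Up to homotopy, it amounts to a cooriented plane field $F \subset DL$ with an isomorphism $\wedge^2 F \cong L$. This gives an isomorphism $L \cong \det TM$, which we fix, and an orientation of $\widehat M$ that is reversed by $\nu$.

On $\widehat M$ both $F$ and $F^\perp$ are oriented. Let $I$ be the rotation through a right angle in both, and put $X = I \one$. This is a unit vector field on $\widehat M$, and it determines $I$. An oriented plane in $\R^4$ is the same as a pair of orthogonal complex structures inducing opposite orientations, namely the two that rotate this plane positively. For $F^\perp$, these are the values of $I$ at the two points over a point of $M$. So the homotopy class of the structure is determined by that of $X$. Starting from Proposition \ref{prop:exist}, we must show that meromorphic open books realize every homotopy class of unit vector fields on $\widehat M$.

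First we compute the effect of a twist. Let $\widehat \gamma$ be a knot in $\widehat M$ that projects diffeomorphically onto a transverse knot. Take coordinates (\ref{eq:tube}), with $z = x + \ii y$, and use the standard metric on the tube $T$. Let $T_1$ and $T_2$ be the two lifts of $T$, with $\widehat \gamma \subset T_1$. We may assume that $dt \wedge dx \wedge dy$ is positive on $T_1$, and hence negative on $T_2$. On both lifts $X = \partial_t$.

Let $m \in \{2, 3\}$, and let $(p_1, \ldots, p_m)$ be $(1, -1)$ or $(1, 1, -2)$. Choose distinct points $z_1, \ldots, z_m$ close to $0$, and put
\[
g = \prod_j (\overline z - \overline z_j)^{p_j} \quad \text{for } |z| \leq 1/2 .
\]
As $\sum p_j = 0$, this product is $C^1$-close to $1$ for $1/2 \leq |z| \leq 1$. So we can extend $g$ to $D^2$, with $g = 1$ near the boundary, keeping it $C^1$-close to $1$ on this annulus. Define $w'$ by (\ref{eq:twist}). The new vector field $X'$ is close to $X$ on the annulus. For $|z| \leq 1/2$, the new plane field is the kernel of
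\[
\beta = d\zeta + f\, d\overline z, \qquad \zeta = \tau + \ii t, \qquad f = \sum_j \frac{p_j}{\overline z - \overline z_j}.
\]

On $T_2$ the complex coordinates $(\zeta, \overline z)$ are positively oriented and $\beta$ is complex linear in them. Hence $X' = X$ there for $|z| \leq 1/2$, and the modification on $T_2$ is homotopically trivial. On $T_1$ the coordinates $(\zeta, z)$ are positively oriented. The fundamental form of the new complex structure is proportional to the self-dual part of $\ii \beta \wedge \overline \beta$, that is, to
\[
(1 - |f|^2)(d\tau \wedge dt + dx \wedge dy) + 2 \Re (\ii \overline f\, d\zeta \wedge dz).
\]
Writing vectors tangent to $D^2$ as complex numbers, we get
\[
X' = \frac{(1 - |f|^2)\, \partial_t - 2 \ii f}{1 + |f|^2}.
\]
So $X' = -X$ exactly on the $m$ circles $z = z_j$, and near them $X' = -\partial_t - 2 \ii (z - z_j)/p_j$ to first order. Thus $X'$ and $-X$ meet transversally along $m$ parallel copies of $\widehat \gamma$. The derivative identifies the normal bundle of each copy with $X^\perp$ in the obvious way, up to a constant complex factor.

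Next we adjust $X$ over the $2$-skeleton. The primary difference class of $X$ and $X'$ is $\pm m [\widehat \gamma] \in H_1 (\widehat M; \Z)$, with a universal sign. By Subsection \ref{subsec:twist}, every loop in $\widehat M$ is homotopic to a knot $\widehat \gamma$ as above. Since $c = 3c + 2(-c)$, twists change the primary class by an arbitrary element $c$. So we can make $X$ homotopic to the given field over the $2$-skeleton.

It remains to change $X$, in a ball in any component of $\widehat M$, by an arbitrary element of $\pi_3 (S^2) = \Z$. Let $\widehat \gamma$ be a lift of a small transverse meridian of a binding component of positive order. It is an unknot in a ball. A trivialization of $X^\perp$ over the ball gives a framing of $\widehat \gamma$, which differs from the Seifert framing by an integer $\ell$. This integer is odd. Indeed, $X$ is tangent to $\widehat \gamma$, and the tangent vector together with the Seifert framing is a non-trivial loop in $SO(3)$.

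Let $h \in \Z$ be the framing of $\widehat \gamma$ given by the coordinates (\ref{eq:tube}), which we can choose freely. In a trivialization of the tangent bundle of the ball whose first vector is $X$, the field $X'$ is a map to $S^2$ that is constant near the boundary. The preimage of the antipode of this constant consists of $m$ circles with framing $\ell$ and pairwise linking numbers $h$. The Hopf invariant of $X'$ is therefore
\[
\pm \left( m \ell + m (m-1) h \right).
\]
For $m = 2$ this takes every even value, and for $m = 3$ it is odd. So a sequence of twists realizes every integer.
\end{proof}

\subsection{Line bundles that carry a generalized contact structure}

\begin{corollary}
A line bundle $L$ over a closed connected $3$-manifold $M$ carries a generalized contact structure if and only if $M$ is orientable or $L \cong \det TM$. In particular, every closed $3$-manifold carries a generalized contact bundle.
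\end{corollary}

\begin{proof}
The condition says that $\widehat M$ is orientable. Orientable $3$-manifolds are parallelizable, so it is equivalent to the existence of a complex structure on $T\widehat M \oplus \R$. Apply Proposition \ref{prop:classes} and Theorem (A).
\end{proof}

\begin{corollary}\label{cor:five}
A line bundle $L$ over a closed connected $5$-manifold $M$ carries a generalized contact structure of even type if and only if $L \cong \det TM$ and the orientation cover of $M$ is spin$^c$. If $M$ is non-orientable, the same criterion holds with no assumption on the type.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:classes}, the type is even exactly when $\nu$ reverses the orientation defined by $I$. Then $\widehat M$ is the orientation cover. In the other case $M$ is orientable. The fiber $SO(6)/U(3) \cong \mathbb{CP}^3$ has $\pi_j = 0$ for $j = 1, 3, 4$. So the only obstruction to a complex structure on $T\widehat M \oplus \R$ with a given orientation is $W_3 (\widehat M)$. Now apply Theorem (B).
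\end{proof}

\begin{example}
A manifold with a complex structure on the gauge algebroid of a line bundle is orientable, and so is a contact $3$-manifold. Hence non-orientable $3$-manifolds carry generalized contact bundles, but none of either extreme kind.

The same is true of $M = \RP^4 \times S^1$. Its orientation cover is $S^4 \times S^1$, so Corollary \ref{cor:five} applies. Suppose that $M$ has a contact structure $H$, and put $L = TM/H$. Then $\det TM \cong L^3 \cong L$. Restrict to $\RP^3 \subset \RP^4$, and let $x = w_1 (L)$. There the total Stiefel--Whitney class of $H$ is $(1+x)^4 = 1$, and $H$ has a nowhere vanishing section. Using the $L$-valued symplectic form on $H$, we can write $H = \R \oplus L \oplus H'$ with $H'$ of rank two. But then $w (H') = (1+x)^{-1}$ and $w_3 (H') = x^3 \neq 0$, a contradiction.
\end{example}

\end{document}
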